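\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ee}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}

\title{Meta-Fibonacci Recursions With an Even Number of Summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sequence $T_{s,k}$ begins with $s+k$ ones and continues by the nested recursion $T(n)=\sum_{i=0}^{k-1}T(n-i-s-T(n-i-1))$. Its structure is known for $k=2$ and for odd $k$. For even $k$, Cai and Tanny conjectured in 2008 that $T_{s,k}$ arises from $T_{0,k}$ by inserting $s$ further copies of each power of $k$. We prove this conjecture by showing that each generation of the sequence is produced by an Euler trail through the preceding one. We also determine the asymptotic behavior for every even $k\ge4$: we have $T_{s,k}(n)=\frac{k-1}{k}n+O(n^{\theta})$ for an explicit $\theta\in(0,1)$, and the error attains this order with both signs. For $k=4$ the exponent is $1-\log 13/\log 16$.
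\end{abstract}

\maketitle

\section{Introduction}

Given integers $k\ge2$ and $s\ge0$, let $T=T_{s,k}$ be the solution of the nested (or meta-Fibonacci) recursion
\begin{equation}\label{eq:T}
T(n)=\sum_{i=0}^{k-1}T\bigl(n-i-s-T(n-i-1)\bigr),\qquad n>s+k,
\end{equation}
with initial conditions $T(1)=\dots=T(s+k)=1$. We call $s$ the \emph{shift}, and write $q=k-1$ throughout.

For $k=2$ this family contains the sequences of Conolly \cite{Con} and Tanny \cite{Tan}. These are \emph{slow}, meaning that their successive differences are $0$ or $1$, and Jackson and Ruskey \cite{JR} showed that they count leaves in labelled binary trees. For general $k$, Ruskey and Deugau \cite{RD} treated other initial conditions, for which the solution is slow, counts leaves in $k$-ary trees, and is asymptotic to $qn/k$. When all initial conditions equal $1$, however, the solution need not even be monotone. For example, $T_{0,4}$ begins
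\[
1,1,1,1,4,4,4,4,7,7,7,10,7,10,13,10,13,13,13,16,16,16,16,16,19,19,19,22,19,\dots
\]

Callaghan, Chew and Tanny \cite{CCT} obtained partial results for the whole family and described $T_{0,k}$ completely for odd $k$. For even $k>2$ they found more complicated behavior, about which they made conjectures. Cai and Tanny \cite{CT} proved that for odd $k$ the shift merely adds $s$ copies of each power of $k$. They observed that for even $k$ the frequency of $k^g$ in $T_{0,k}$ depends on $g$, and conjectured that the shift nevertheless has the same effect. To our knowledge this conjecture has remained open, and no asymptotic formula is known for any even $k\ge4$.

As in \cite{JR,RD}, we encode the solution by a binary word of differences in which each one gives rise to $k$ ones in the next generation. The difficulty here is that the children do not appear in the order of their parents. They appear in the order in which a certain walk on $\mathbb Z/q\mathbb Z$ visits the parents. (A related description, by interleavings of binary words, is used by Cloitre \cite{Clo} for a perturbation of Hofstadter's $Q$-sequence.)

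In Section \ref{sec:shift} we show that for even $k$ the walk finishes each generation before entering the next. The tool is the last-exit argument of van Aardenne-Ehrenfest and de Bruijn \cite{AB} for Euler circuits. This proves the Cai--Tanny conjecture and gives the exact frequency of each power of $k$ (Theorem \ref{thm:shift}).

In Section \ref{sec:asym} we prove an asymptotic formula (Theorem \ref{thm:asym}). It implies that $T_{s,k}(n)=qn/k+O(n^\theta)$ for even $k\ge4$, where
\begin{equation}\label{eq:theta}
\theta=1-\frac{\log\bigl(k^2+q^2-2kq\cos(\pi/q)\bigr)}{2\log k}.
\end{equation}
For $k=4,6,8,10$ the values of $\theta$ are approximately $0.075$, $0.296$, $0.401$, $0.463$. In Section \ref{sec:sharp} we prove that this exponent is sharp for every even $k\ge4$ (Theorem \ref{thm:sharp}). Fluctuations with an anomalous exponent were observed numerically for Hofstadter's $Q$-sequence by Pinn \cite{Pinn}; for the sequences \eqref{eq:T} they can thus be established rigorously. Section \ref{sec:conc} lists some remaining questions.

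\section{The Effect of the Shift Parameter}\label{sec:shift}

The last assertion of the following theorem is the conjecture of \cite{CT}.

\begin{theorem}\label{thm:shift}
Let $k\ge2$ be even and $s\ge0$. The sequence $T_{s,k}$ is defined for all $n$. It takes the value $1$ exactly $k+s$ times. For $g\ge1$ it takes the value $k^g$ exactly $k+g-1+s$ times, at consecutive arguments ending with $(g+1)s+k+(k+k^2+\dots+k^g)$. Deleting $s$ copies of each of $1,k,k^2,\dots$ from $T_{s,k}$ leaves $T_{0,k}$.
\end{theorem}

We first rescale the sequence. Put $t(n)=0$ for $n\le0$, and
\begin{equation}\label{eq:t}
t(n)=1+\sum_{m=n-k}^{n-1}t(p(m))\quad(n\ge1),\qquad p(m)=m-s-q\,t(m).
\end{equation}
Since $p(m)\le m$, this defines $t$ on all integers. Let $d(n)=t(n)-t(n-q)$, so that
\begin{equation}\label{eq:p}
p(m)-p(m-q)=q(1-d(m)).
\end{equation}
The next lemma is elementary, and we claim no novelty for it; compare \cite{CCT}.

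\begin{lemma}\label{lem:word}
We have $d(n)\in\{0,1\}$ for all $n$, with $d(1)=\dots=d(q)=1$ and $d(k)=0$. Suppose $n\ge k$ and $d(n)=0$. If $d(p(n))=0$, then $d(n+1)=0$. If $d(p(n))=1$, then $d(n+1)=\dots=d(n+k)=1$ and $d(n+k+1)=0$. Finally, $T(n+s+k)=1+q\,t(n)$ for all $n>-s-k$.
\end{lemma}

\begin{proof}
Let $e(m)=t(p(m))-t(p(m-q))$. By \eqref{eq:t},
\[
d(n)=[n\le q]+\sum_{m=n-k}^{n-1}e(m)\qquad(n\ge1),
\]
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. Assume that $d(m)\in\{0,1\}$ for $m<n$. By \eqref{eq:p}, $e(m)=(1-d(m))\,d(p(m))$ for these $m$. This gives the stated values for $n\le k$. If $e(m)=1$ and $m<m'<n\le m+k$, then $d(m')=1$ and so $e(m')=0$. Hence the sum has at most one nonzero term, and $d(n)\in\{0,1\}$.

If $n\ge k$ and $d(n)=0$, then $e$ vanishes on $[n-k,n-1]$ and $e(n)=d(p(n))$. The two alternatives follow. Lastly, \eqref{eq:p} shows that $p(m)\ge1-k-s$ for $m\ge1-k$. Thus the substitution $T(n+s+k)=1+qt(n)$ turns \eqref{eq:t} into \eqref{eq:T}, with every argument positive.
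\end{proof}

Call the word $d(1-s)d(2-s)\cdots$ the \emph{tape}, its positions \emph{cells}, and the residue classes modulo $q$ \emph{columns}. If $n\ge k$ and $d(n)=0$, we say that the cell $p(n)$ is \emph{read at time $n$}. The $k$ ones produced when a one is read form a \emph{block}. A block has one cell in each column, and a second cell in its first column.

We have $p(k)=1-s$, $p(n)\equiv n-s\pmod q$ and $k+1\equiv2\pmod q$. By \eqref{eq:p} and Lemma \ref{lem:word}, the cells are therefore read by the following \emph{walk}. Start in the column of the first cell. Read the first unread cell of the current column, move forward one column if it holds $0$ and two columns if it holds $1$, and repeat. If $w$ is the sequence of letters read, then
\begin{equation}\label{eq:tape}
\text{tape}=0^s1^q\sigma(w),\qquad\text{where }\sigma(0)=0,\quad\sigma(1)=01^k.
\end{equation}
For $k=4$ and $s=0$ the tape begins $111\,0\,1111\,0\,1111\,0\,1111\,00$, and the first cells read are $1,3,2,4,5,7,6,8,10,9$.

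The walk can also be run on a finite word, stopping when the current column has no unread letter. Call a finite binary word \emph{balanced} if it ends with $1^q$ and all columns contain the same number of ones.

\begin{lemma}\label{lem:euler}
Let $q$ be odd. On a balanced word occupying cells $1,\dots,\ell$, the walk reads every letter and stops in the column of $\ell+1$.
\end{lemma}

\begin{proof}
Form a directed multigraph on the columns, with an edge $i\to i+1$ for each zero in column $i$ and an edge $i\to i+2$ for each one in column $i$. The word is balanced, so redirecting every edge of the second kind to $i+1$ changes no in-degree or out-degree. The result is the path $1\to2\to\dots\to\ell+1$ reduced modulo $q$. Hence the walk can stop only at $\ell+1$, and the unused edges then have equal in-degree and out-degree at each vertex.

Suppose an unused edge leaves $i$. Then the last letter of column $i$, which is a one, is unread. So an unused edge enters $i+2$, and therefore one leaves $i+2$. Since $q$ is odd, an unused edge leaves every vertex. This is impossible at the vertex where the walk stopped.
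\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Let $W_1=1^q$. Given a balanced word $W_g$ beginning with a one, let $W_g'$ list its letters in the order of the walk. By Lemma \ref{lem:euler}, $W_g'$ contains all the letters, and it begins and ends with a one. Define $W_{g+1}$ by $\sigma(W'_g)=0W_{g+1}$. This word begins and ends with $1^k$.

Since $|\sigma(0)|\equiv1$ and $|\sigma(1)|\equiv2\pmod q$, the image of a letter from column $i$ of $W_g$ begins in column $i$ of $\sigma(W_g')$. A one from column $i$ therefore contributes a one to every column and an extra one to column $i+1$. It follows that $W_{g+1}$ is balanced. By induction, $W_g$ has $k^{g-1}$ ones in each column and has length $k^g-g$. These words do not depend on $s$.

By Lemma \ref{lem:euler}, the walk reads a segment $0^jW_g$ in the order $0^jW_g'$ and then stands in the column of the next cell. Also $\sigma(0^jW'_g)=0^{j+1}W_{g+1}$. Induction using \eqref{eq:tape} now gives
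\begin{equation}\label{eq:gen}
\text{tape}=0^sW_1\,0^{s+1}W_2\,0^{s+2}W_3\cdots.
\end{equation}

The value $t(n)$ is the number of ones in the column of $n$, up to and including $n$. It equals $1+k+\dots+k^{g-1}$ on the last $q$ cells of $W_g$ and on the following $s+g$ zeros. It is smaller before these cells and, since $W_{g+1}$ begins with $1^q$, larger after them. So $T=1+qt$ equals $k^g$ at exactly $q+s+g$ consecutive arguments, and the lengths of the $W_j$ give the last of them. The values of $t$ on each $W_g$ do not depend on $s$. Thus $s$ affects only the lengths of the runs of $1,k,k^2,\dots$, each of which it increases by $s$.
\end{proof}

\section{Asymptotic Behavior of the Solution}\label{sec:asym}

From now on $k\ge4$ is even. Put
\[
\lambda=q/k,\qquad\omega=-e^{\pi\sqrt{-1}/q},\qquad\mu=\frac1{\omega+\lambda}.
\]
Among the $q$th roots of unity, $\omega$ and $\bar\omega$ are the closest to $-1$. We have $|\omega+\lambda|^2=1+\lambda^2-2\lambda\cos(\pi/q)$, which lies strictly between $k^{-2}$ and $1$. Hence $|\mu|=k^\theta$, with $\theta$ as in \eqref{eq:theta}, and $0<\theta<1$.

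\begin{theorem}\label{thm:asym}
There are a number $\theta'<\theta$ and a continuous function $G:(0,\infty)\to\mathbb C$, satisfying $G(kx)=\mu G(x)$, such that
\[
T_{0,k}(n)=\frac{q}{k}\,n+\re\bigl(\omega^nG(n)\bigr)+O(n^{\theta'}).
\]
Consequently $T_{s,k}(n)=qn/k+O(n^\theta)$ for every $s\ge0$.
\end{theorem}

The second statement follows from the first, since $G(x)=O(x^\theta)$ and, by Theorem \ref{thm:shift}, the shift displaces the $n$th term by $O(\log n)$ places. We therefore take $s=0$. Unless indicated otherwise, constants depend only on $k$. Let $b_g\asymp k^g$ be the last cell of $W_g$. By the proof of \eqref{eq:gen}, only cells up to $b_g$ are read at times up to $b_{g+1}$.

Let $E(n)=kt(n)-n$, so that $T(n+k)=\frac qk(n+k)+\lambda E(n)+O(1)$. For a column $i$ and a time $n\ge0$, take the $m\in(n-q,n]$ in column $i$, and put
\[
t_i(n)=t(m),\qquad h_i(n)=p(m),\qquad\Phi_i(n)=E(m),\qquad\Psi_i(n)=E(h_i(n)).
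\]
We call $h_i(n)$ the position of \emph{head} $i$. Once column $i$ has been visited, it is the last cell read there.

Substituting $p(m)=m/k-\lambda E(m)$ in \eqref{eq:t} gives
\[
E(n)+\lambda\sum_{m=n-k}^{n-1}E(m)=\sum_{m=n-k}^{n-1}E(p(m))+\frac q2 .
\]
These sums meet the column of $n-1$ twice and every other column once. Moreover $E(m)$ and $E(p(m))$ change by $O(1)$ when $m$ increases by $q$. Let $S$ be the cyclic shift $(Sx)_i=x_{i+1}$ and $U$ the $q\times q$ matrix of ones. We obtain $(S+\lambda+\lambda U)\Phi=(1+U)\Psi+O(1)$, that is,
\begin{equation}\label{eq:lin}
\Phi(n)=M\Psi(n)+O(1),\qquad M=\frac1{1+\lambda^q}\sum_{j=0}^{q-1}(-\lambda)^jS^{q-1-j}+\frac{U}{2q+1}.
\end{equation}
Indeed, the circulant $M$ has eigenvalue $1$ on constant vectors, and eigenvalue $1/(\zeta+\lambda)$ on $(\zeta^i)_i$ for each $q$th root of unity $\zeta\ne1$. Its Euclidean norm is thus $|\mu|$. Since $\lambda^q>1/e$, its entries have absolute value less than $\frac e{e+1}+\frac17<\frac78$.

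The heads are at different places, so to iterate \eqref{eq:lin} we must control $E$ on short intervals. For an interval $I$ of positive integers, let $N_i(I)$ and $Z_i(I)$ count its ones and zeros in column $i$, and let $|I|_i=N_i(I)+Z_i(I)$. Put
\[
X_i(I)=N_i(I)-qZ_i(I),\qquad Y_i(I)=(q-1)Z_i(I)-2N_i(I).
\]
Then $X_i(I)$ is the increment of $\Phi_i$ over $I$. As $-X_i=|I|_i+Y_i$, we have
\begin{equation}\label{eq:XY}
|X_i(I)|\le|I|_i+\max(Y_i(I),0).
\end{equation}

For $I=(a,b]$, let $I_j$ be the set of positive integers in $(h_j(a),h_j(b)]$. Its cells in column $j$ are exactly the cells of that column read during $I$. Let $\nu=\sum_jN_j(I_j)$ be the number of ones read during $I$. Differencing \eqref{eq:t} shows that for $m\ge0$,
\begin{equation}\label{eq:local}
t(m+1)-t(p(m))=1+\#\{\text{ones read before time }m\}.
\end{equation}
Therefore
\begin{equation}\label{eq:NZ}
Z_i(I)=|I_i|_i,\qquad N_{i+1}(I)=\nu+N_i(I_i)+O(1).
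\end{equation}

\begin{lemma}\label{lem:step}
For every interval $I$ and column $i$,
\begin{equation}\label{eq:Y}
Y_{i+1}(I)+kN_i(I_i)=\frac1q\sum_jY_j(I_j)+O(1).
\end{equation}
Further, suppose that $0\le\rho\le1$, $B\ge0$, and $|X_j(I_j)|\le\rho|I_j|_j+B$ for all $j$. Then
\begin{equation}\label{eq:contract}
|X_i(I)|\le\tfrac78\rho|I|_i+O(B+1).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=|I|/q-\nu$. By \eqref{eq:NZ}, $Z_{i+1}(I)=w-N_i(I_i)+O(1)$. Summing over $i$ gives $qw=\sum_jZ_j(I_j)+2\nu+O(1)$. Substituting these in the definition of $Y_{i+1}(I)$ yields \eqref{eq:Y}.

Subtracting \eqref{eq:lin} at the two ends of $I$, we get $X_i(I)=\sum_jM_{ij}X_j(I_j)+O(1)$. Let $Z=\sum_j|I_j|_j$ be the number of zeros in $I$. The bound on the entries of $M$ gives $|X_i(I)|\le\frac78\rho Z+O(B+1)$. The columns of $M$ sum to $1$, so
\[
|I|-kZ=\sum_iX_i(I)=\sum_jX_j(I_j)+O(1)\ge-Z-O(B+1).
\]
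Thus $Z\le|I|/q+O(B+1)$, and \eqref{eq:contract} follows.
\end{proof}

By \eqref{eq:Y} and induction on $g$,
\begin{equation}\label{eq:Yg}
Y_i(I)\le Cg\qquad\text{for }I\subseteq(0,b_g].
\end{equation}
Starting from \eqref{eq:XY} and applying \eqref{eq:contract} $m$ times, we find a constant $C_1>1$ such that
\begin{equation}\label{eq:X}
|X_i(I)|\le(7/8)^m|I|+C_1^{m+1}g\qquad\text{for }I\subseteq(0,b_g],\ m\ge0.
\end{equation}
Taking $m$ to be a small multiple of $g$ shows that for each $\delta>0$ there is an $\eta>0$ with
\begin{equation}\label{eq:Xpower}
X_i(I)=O_\delta(Re^{-\eta g})\qquad\text{for }I\subseteq(0,b_g],\ R\ge\max(|I|,e^{\delta g}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $n'=\lfloor n/k\rfloor$. Since $p(m)=m/k-\lambda E(m)$, every head at time $n$ is within $O(1+\|\Phi(n)\|)$ of $n'$. Hence $\Psi_i(n)-\Phi_i(n')=\pm X_i(I)+O(1)$ for an interval $I\subseteq(0,n]$ of length $O(1+\|\Phi(n)\|)$. By \eqref{eq:lin} and \eqref{eq:X} with $m$ fixed and large,
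\[
\|\Phi(n)-M\Phi(n')\|\le\varepsilon\|\Phi(n)\|+O_\varepsilon(\log n)
\]
for any $\varepsilon>0$. It follows that $\Phi(n)=O_\varepsilon(n^{\theta+\varepsilon})$ for every $\varepsilon>0$. Now apply \eqref{eq:Xpower} with $R\asymp n^{\theta+\varepsilon}$. Here $\delta$, and hence $\eta$, can be chosen independently of $\varepsilon$. For small $\varepsilon$ we obtain
\begin{equation}\label{eq:rec}
\Phi(n)=M\Phi(\lfloor n/k\rfloor)+O(n^{\theta'})
\end{equation}
with some $\theta'<\theta$.

Increase $\theta'<\theta$ so that $k^{\theta'}$ exceeds the moduli of all eigenvalues of $M$ other than $\mu$ and $\bar\mu$. Iterating \eqref{eq:rec} shows that the components of $\Phi(n)$ for those eigenvalues are $O(n^{\theta'})$. The component
\[
\xi(n)=\frac1q\sum_i\Phi_i(n)\omega^{-i}
\]
satisfies $\xi(n)=\mu\xi(\lfloor n/k\rfloor)+O(n^{\theta'})$. Therefore
\[
\Gamma(x)=\lim_{j\to\infty}\mu^{-j}\xi(\lfloor k^jx\rfloor)
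\]
exists locally uniformly on $(0,\infty)$, and
\begin{equation}\label{eq:Gamma}
\Gamma(kx)=\mu\Gamma(x),\qquad\xi(n)=\Gamma(n)+O(n^{\theta'}).
\end{equation}
As $\xi(n+1)-\xi(n)=O(1)$, the jumps of the $j$th approximant tend uniformly to zero, so $\Gamma$ is continuous. We have $E(n)=2\re(\omega^n\xi(n))+O(n^{\theta'})$, and the theorem follows with $G=2\lambda\omega^{-k}\Gamma$.
\end{proof}

\section{Sharpness of the Exponent}\label{sec:sharp}

Nothing so far prevents $G$ from vanishing. We now exclude this.

\begin{theorem}\label{thm:sharp}
For every even $k\ge4$ the function $G$ is not identically zero. Consequently, for every $s\ge0$,
\[
-\infty<\liminf_{n\to\infty}\frac{T_{s,k}(n)-qn/k}{n^\theta}<0<\limsup_{n\to\infty}\frac{T_{s,k}(n)-qn/k}{n^\theta}<\infty .
\]
\end{theorem}

The consequence is immediate. If $G(x)\ne0$, let $n$ run over $q$ consecutive integers near $k^jx$. Then $G(n)\sim\mu^jG(x)$, while $\omega^n$ runs over all $q$th roots of unity. Theorem \ref{thm:shift} transfers the result to every $s$.

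Because of the term $C_1^{m+1}g$ in \eqref{eq:X}, a fluctuation in $W_g$ is only guaranteed to be amplified once it exceeds a large multiple of $g$. We reach this threshold in two stages. Lemma \ref{lem:chain} constructs a fluctuation that grows at least linearly in $g$, and Lemma \ref{lem:super} shows that it cannot remain of that order.

For a zero $n\ge k$ of the tape, let $v(n)=(-t_i(n))_i$. We use this vector only up to adding a constant to all entries. It is the same throughout a run of zeros. If a one is read at time $n$, then at the next zero it becomes $v(n)-\ee_{n+1}$, where $\ee_i$ is the unit vector of column $i$. All its entries are equal on the zeros that separate the words $W_g$.

A \emph{coloring} with \emph{hinge} $z$ declares the indices $z+1,\dots,z+q-1$ to be alternately \emph{high} and \emph{low}, starting with either color. Its \emph{gap} on a vector is the least high entry minus the greatest low entry. An index is \emph{tight} if it is high and attains this least entry, or low and attains this greatest entry.

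\begin{lemma}\label{lem:chain}
There are zeros $y_g$ of $W_g$ and times $n_{g+1}\le b_{g+1}$, for $g\ge2$, such that:
\begin{enumerate}
\item some coloring has gap at least $(g-1)/3$ on $v(y_g)$;
\item at most one block lies between $n_{g+1}$ and $y_{g+1}$;
\item at time $n_{g+1}$ at least two heads are at or beyond $y_g-q$, and at least two are at or before $y_g+q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The word $W_2$ consists of $q$ blocks separated by single zeros, and successive blocks start two columns apart. Let $y_2$ be the zero after the first $(q-1)/2$ blocks. Then $v(y_2)$ has a coloring with gap $1$.

Suppose $y=y_g$ is immediately followed by a block, and $v(y)$ has a coloring with gap $\gamma\ge1$. We construct $y_{g+1}$ and a coloring with gap at least $\gamma$. We then show that the gap increases at least once in any three steps.

Number the columns $1,\dots,q$ so that $y$ is in column $q$, and put $c_i=y-q+i$. The $q$ cells $c_i+q$ all hold ones. Let $n=n_{g+1}$ be the time of the $\frac{q+1}2$th reading of one of these cells, and let $r$ be its column. Write $h_i=h_i(n-1)$ and
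\[
x_i=(h_i-c_i)/q,\qquad f_i=t(h_i)-t(c_i),\qquad\chi_i=[i<r],\qquad u_i=x_i-\chi_i,
\]
with subscripts reduced to $1,\dots,q$. Let $H=\{i:x_i\ge1\}$, and let $L$ be the complement of $H\cup\{r\}$. Both have $(q-1)/2$ elements, which gives (3). We have $x_r=f_r=u_r=0$, and
\begin{equation}\label{eq:f}
1\le f_i\le x_i\ \ (i\in H),\qquad x_i\le f_i\le0\ \ (i\notin H),\qquad f_q\ge x_q+1\ \text{ if }x_q<0.
\end{equation}
The last inequality holds because $y$ is a zero.

Since $t(m)=(m-p(m))/q$ for $m\in[n-q,n-1]$, and $t(n)=t(n-q)$, the vector $u$ represents $v(n)$. No one is read at these times $m$, so \eqref{eq:local} shows that $t_{i+1}(n)-t(h_i)$ is independent of $i$. Hence $v(y)$ is represented by the vector $v$ with
\begin{equation}\label{eq:vu}
v_i=u_{i+1}+f_i .
\end{equation}
The next zero after $n$ has vector $u^+=u-\ee_{r+1}$. The previous zero reads either a zero in column $r-1$ or a one in column $r-2$. Its vector is accordingly $u^-=u$ or $u^-=u+\ee_{r-1}$.

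Let $\beta$ be the least high entry of $v$ and $\alpha$ the greatest low entry, so $\gamma=\beta-\alpha$. Call $\{i,i+1\}$ \emph{pair $i$}, and give it the color of index $i$. There are $(q-1)/2$ pairs of each color, and pairs of the same color are disjoint.

\smallskip
\emph{Claim A. Suppose $\beta\ge1$. Each high pair $i$ contains exactly one element $j$ of $H$, and these exhaust $H$. We have $u_j\ge v_i$, except possibly when $j=i=r-1\ge1$. In that case $u_j\ge v_i-1$ and $u_j^-\ge v_i$.}

By \eqref{eq:f} and \eqref{eq:vu}, a pair that misses $H$ has $v_i\le0$. The first assertion follows by counting. If $j=i+1$, then $u_j=v_i-f_i\ge v_i$. If $j=i$, then
\[
u_i\ge f_i-\chi_i=v_i-u_{i+1}-\chi_i\ge v_i+\chi_{i+1}-\chi_i,
\]
and $\chi_{i+1}<\chi_i$ only for $i=r-1\ge1$. In that case either $u^-_i=u_i+1$, or the cell $h_i$ is a zero. In the latter event $f_i<x_i$, so the first inequality is strict.

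\smallskip
\emph{Claim B. If $\beta\ge1$ and index $q$ is not high, we cannot have both $x_q=0$ and $x_1=1$.}

Otherwise, by Claim A, pair $1$ is high and $2\notin H$. Then $1\le v_1=u_2+1$ forces $\chi_2=0$, so $r=2$. The previous reading was thus a zero in column $1$ or a one in column $q$. But $h_1=y+1$ is a one and $h_q=y$ is a zero.

\smallskip
\emph{Claim C. Suppose $\alpha\le0$. Each low pair $i$ contains exactly one element $j$ of $L$, and these exhaust $L$. We have $u_j\le v_i-1$, with two exceptions:}
\begin{itemize}
\item[(i)] $i=r$ and $j=r+1$, where $u_j=v_i$ and $u_j^+=v_i-1$;
\item[(ii)] $i=j=q$, $r=1$ and $u_q=v_q=0$.
\end{itemize}

If a low pair $i$ misses $L$, then $f_i$ and $u_{i+1}$ are nonnegative, so both vanish. This forces $i=r=q$, $x_1=1$ and $\alpha=0$. Then $\beta\ge1$, contrary to Claim B. The first assertion follows by counting. If $j=i+1$, then $u_j=v_i-f_i$, and $f_i\ge1$ unless $i=r$. If $j=i$, then
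\[
u_i\le f_i-\chi_i=v_i-(u_{i+1}+\chi_i),\qquad i+1\in H\cup\{r\}.
\]
For $i<q$ we have $u_{i+1}+\chi_i\ge1$. For $i=q$ and $x_q<0$, the inequality is strict by \eqref{eq:f}, and $u_1\ge0$. Finally, if $i=q$ and $x_q=0$, then $v_q=u_1\ge0$. Hence $v_q=u_1=\alpha=0$, and Claim B gives $r=1$.

\smallskip
We now choose one of $u^-,u,u^+$ as the new vector.

Case 1: $\alpha\ge1$. By Claim A, one of $u,u^-$ is at least $\beta$ on $H$ and at most $0$ elsewhere. Suppose $i,i+1\in H$. Index $i$ is not high. Nor is it the hinge $z$, because one of $z,z+1$ lies in no high pair. So $i$ is low and pair $i+1$ is high. Then $v_i=u_{i+1}+f_i\ge(\beta-1)+1$, which is absurd. Thus $H$ consists of $(q-1)/2$ nonadjacent columns, so it is the high set of a coloring. The new gap is at least $\beta\ge\gamma+1$.

Case 2: $\beta\le0$. Now $\alpha\le-1$, so (ii) does not occur. By Claim C, one of $u,u^+$ is at most $\alpha-1$ on $L$ and at least $0$ elsewhere. If $i,i+1\in L$, then as before $i$ is high and pair $i+1$ is low. This gives $v_i=u_{i+1}+f_i\le\alpha-1$, which is absurd. So $L$ is the low set of a coloring, and the new gap is at least $1-\alpha\ge\gamma+1$.

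Case 3: $\alpha\le0<\beta$. The colored pairs are the edges of the path $z+1,\dots,z+q$. Every high pair meets $H$, every low pair meets $L$, and $r$ belongs to neither set. Working outward from $r$, we see that the column assigned to each pair by Claim A or C is its endpoint farther from $r$ along the path. Hence $H$ and $L$ are the high and low sets of a coloring with hinge $r$.

Apart from the exceptions in Claims A and C, we have $u\ge\beta$ on $H$ and $u\le\alpha-1$ on $L$. An exception matters only if its index $i$ is tight. If only the exception in Claim A matters we take $u^-$, and if only (i) matters we take $u^+$. Exception (ii) cannot occur together with either of the others. So the gap increases, except possibly in the following two situations.

\emph{Type I: index $r-1$ is a tight high and index $r$ is a tight low.} We take $u^+$. It is at most $\alpha-1$ on $L$ and at least $\beta$ on $H$, except that its entry at $r-1$ may be $\beta-1$. The new gap is at least $\gamma$. If it equals $\gamma$, the only tight high is the index just before the new hinge.

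\emph{Type II: exception (ii) occurs.} We take $u$, whose gap is at least $\gamma$. The only tight low is the index just before the new hinge, and its entry equals that of the hinge. The zero $n$ lies in the hinge column and is immediately followed by a block.

In all cases let $y_{g+1}$ be the last zero of the run containing the chosen zero. Then (2) holds. The time $n$ immediately precedes a block of $W_{g+1}$, and the chosen vector is not constant, so $y_{g+1}$ lies in $W_{g+1}$.

Call a step that does not increase the gap a \emph{stall}. A stall of Type I cannot be followed by another of Type I, since the index after the only tight high is the hinge, which is not low.

After a stall of Type II, the hinge is $q$ in the new numbering, $q-1$ is the only tight low, and $v_{q-1}=v_q$. A further stall of Type II is impossible because index $q$ is not low. A stall of Type I would need $r=q-1$, and hence $1\in H$ and $q\in L$. Then
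\[
x_q=u_q=v_{q-1}=v_q=u_1+f_q .
\]
Since $u_1\ge0$, \eqref{eq:f} forces $x_q=0$ and $u_1=0$. Thus $x_1=1$, contrary to Claim B. So there are never three consecutive stalls, and (1) follows.
\end{proof}

Let $R_g$ be the difference between the largest and smallest entries of $v(y_g)$, and let $\xi_g=\xi(y_g)$. We claim that for large $g$,
\begin{equation}\label{eq:comp}
|\xi_g|\asymp R_g\ge(g-1)/3 .
\end{equation}
Indeed, $\xi_g=\frac kq\sum_it_i(y_g)\omega^{-i}+O(1)$, and the sum is unchanged if a constant is subtracted from every $t_i(y_g)$. Choose this constant to separate the two colors. The differences then alternate weakly in sign along $q$ consecutive indices. So the terms of the sum lie in a sector of angle $\pi-\pi/q$, and the sum has modulus at least $R_g\sin(\pi/2q)$. The upper bound is clear.

By Lemma \ref{lem:chain}(2), $\xi(n_{g+1})=\xi_{g+1}+O(1)$, and the heads at time $n_{g+1}$ are within $O(R_{g+1})$ of one another. By (3), they are all within $O(R_{g+1})$ of $y_g$. Thus \eqref{eq:lin} gives
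\begin{equation}\label{eq:xi}
\xi_{g+1}=\mu\xi_g+O\bigl(1+\max|X_i(I)|\bigr),
\end{equation}
where the maximum is over all columns $i$ and all intervals $I\subseteq(0,b_g]$ within distance $O(R_{g+1})$ of $y_g$.

\begin{lemma}\label{lem:super}
The ratio $R_g/g$ is unbounded.
\end{lemma}

\begin{proof}
Suppose $R_g=O(g)$; constants in this proof may depend on this bound. By \eqref{eq:Yg} and Lemma \ref{lem:chain}(2), $n_g-y_g=O(g)$. Since $kZ_j(I)=Y_j(I)+2|I|_j$, during an interval $I\subseteq(0,b_{g+1}]$ head $j$ advances by
\[
qZ_j(I)\le\tfrac2k|I|+O(g)\le\tfrac12|I|+O(g).
\]
Hence, for a sufficiently large constant $D$, the windows
\[
J_g=[y_g-Dg,\,y_g+Dg]\cap(0,b_g]
\]
have the property that $I\subseteq J_{g+1}$ implies $I_j\subseteq J_g$ for all $j$. We also take $D$ so large that $J_g$ contains the intervals in \eqref{eq:xi}.

Let $B_g\ge0$ be the maximum of $Y_i(I)$ over all $i$ and $I\subseteq J_g$, and let $\kappa=\limsup B_g/g$. This is finite by \eqref{eq:Yg}. We show that $\kappa=0$.

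Suppose $\kappa>0$, and put $\ell=q\kappa/(q-1)$. A \emph{desert} is a sequence of intervals in $J_g$, indexed by an infinite set of $g$, with $o(g)$ ones and length $\ell g+o(g)$. By the definition of $\kappa$, an interval in $J_g$ with $o(g)$ ones has length at most $\ell g+o(g)$. So two deserts whose overlap is at least a positive multiple of $g$ have the same endpoints up to $o(g)$.

Deserts exist. Along a subsequence, choose $I\subseteq J_{g+1}$ and $i$ with $Y_{i+1}(I)=\kappa g+o(g)$. Each $Y_j(I_j)$ is at most $\kappa g+o(g)$, so \eqref{eq:Y} forces $N_i(I_i)=o(g)$ and $Y_i(I_i)=\kappa g+o(g)$. Every block meets column $i$, and therefore $I_i$ is a desert. Moreover, \eqref{eq:NZ} shows that if $I$ is a desert then so is each $I_j$.

Choose deserts $I^1,\dots,I^F$, ordered from left to right on a common index set and with pairwise overlaps $o(g)$, so that $F$ is as large as possible. This can be done because $F\le2D/\ell$. The heads move monotonically, so for each $j$ the intervals $I^1_j,\dots,I^F_j$ form another such family. Pass to a subsequence on which all their endpoints, measured from $y_{g-1}$ and divided by $g$, converge. By maximality, each member of one of these $q$ families agrees up to $o(g)$ with a member of every other. By the ordering, the intervals $I^1_j$ all agree up to $o(g)$. So at the left endpoint of $I^1$, all heads are within $o(g)$ of the left endpoint of $I^1_1$.

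Repeat this argument with the family $I^1_1,\dots,I^F_1$, and so on. For any fixed $m$ we obtain, along a subsequence, points $a_i\in J_{g-i}$ for $0\le i\le m+1$, such that for $i\le m$ all heads at time $a_i$ are at $a_{i+1}+o(g)$. Let $K_i$ be the number of blocks between $a_i$ and $y_{g-i}$. The numbers $t_j(a_i)$ agree up to $o(g)$, and each block changes their range by at most $1$. Hence
\[
K_m\ge R_{g-m}-o(g)\ge g/3-o(g).
\]
By Lemma \ref{lem:chain}(3), between the times $a_i$ and $n_{g-i}$ at least two heads traverse all but $o(g)$ of the interval between $a_{i+1}$ and $y_{g-i-1}$. Each of them reads a one from every block it passes, and each such reading produces a block. Therefore $K_i\ge2K_{i+1}-o(g)$. It follows that $Dg\ge K_0\ge2^mg/3-o(g)$, which is false for large $m$. Thus $\kappa=0$.

Now \eqref{eq:XY} gives $|X_i(I)|\le|I|_i+o(g)$ uniformly for $I\subseteq J_g$. Applying \eqref{eq:contract} $m$ times improves this to $(7/8)^m|I|_i+o(g)$, for every fixed $m$. So $X_i(I)=o(g)$, and \eqref{eq:xi} becomes $\xi_{g+1}=\mu\xi_g+o(g)$. By \eqref{eq:comp} we get $|\xi_{g+1}/\xi_g|\to|\mu|>1$, which contradicts $R_g=O(g)$.
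\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:X}, \eqref{eq:comp} and \eqref{eq:xi}, for every $\varepsilon>0$ and all large $g$,
\[
(1+\varepsilon)|\xi_{g+1}|\ge|\mu||\xi_g|-C_\varepsilon g .
\]
Fix $\varepsilon$ with $(1+\varepsilon)^2<|\mu|$. If $g$ and $|\xi_g|/g$ are large enough, then $|\xi_{g+1}|\ge(1+\varepsilon)|\xi_g|$, and the same hypothesis holds for $g+1$. Lemma \ref{lem:super} supplies such a $g$, so $|\xi_g|$ grows exponentially.

We may therefore apply \eqref{eq:Xpower} in \eqref{eq:xi} to get
\[
\xi_{g+1}\bigl(1+O(e^{-\eta g})\bigr)=\mu\xi_g
\]
for some $\eta>0$. These errors are summable, so $\xi_g/\mu^g$ tends to a nonzero limit. Thus $|\xi(y_g)|\asymp k^{\theta g}\asymp y_g^\theta$. By \eqref{eq:Gamma}, $\Gamma$ is not identically zero, and neither is $G$.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The parity of $k$ enters in two ways. When $k$ is odd, steps of length $2$ no longer generate $\mathbb Z/q\mathbb Z$, so the proof of Lemma \ref{lem:euler} fails. In addition, $-1$ is then a $q$th root of unity, and the corresponding factor $1/(\lambda-1)=-k$ exactly matches the change of scale from one generation to the next. For even $k$ this mode is absent, but it is approached as $k$ grows: \eqref{eq:theta} gives $(1-\theta)\log k\to\frac12\log(1+\pi^2)$.

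We have not found a closed form for $G$, or the values of the two limits in Theorem \ref{thm:sharp}. It would be interesting to determine these, and to describe the zeros of $G$. For large $k$ the matrix $M$ has further eigenvalues outside the unit circle, and we do not know whether each contributes a secondary term to the asymptotic formula.

\end{document}
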